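\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
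\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Rigid $q$-difference equations]
{Rigid irregular $q$-difference equations with exceptional Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $q$-difference analogue of the Frenkel--Gross connection for every
simple simply connected group $G$. An irregular $q$-difference equation on $\C^\times$ with
structure group $G$ and a regular singularity at $0$ has irregularity at least
$\operatorname{rk}G+1$. We classify the equations attaining this bound, prove that they are
rigid, and compute their Galois groups for torsion-free exponents. In particular, every such
$G$ is the Galois group of an explicit rigid $q$-difference equation. In types
$F_4,E_6,E_7,E_8$ we determine all parameters for which the Galois group is $G$.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{FG}, E.~Frenkel and B.~Gross attached to each simple complex group $G$ a
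differential equation on $\C^\times$, regular singular at $0$ and irregular at $\infty$.
It is rigid, and in types $G_2,F_4,E_7,E_8$ its Galois group is all of $G$. It generalizes
the Kloosterman equations of~\cite{Ka}, and its $\ell$-adic counterpart was found
in~\cite{HNY}. Here we solve the same problem for $q$-difference equations with $0<|q|<1$.
For example, let $x_\beta$ be the root subgroups of $G$, let $\alpha_1,\ldots,\alpha_r$ be
the simple roots and $\theta$ the highest root. We prove that
\begin{equation}\label{example}
  Y(qz)=x_{-\alpha_1}(1)\cdots x_{-\alpha_r}(1)\,x_\theta(z)\,Y(z)
\end{equation}
is rigid, and that its Galois group over $\C(z)$ is $G$ in types $G_2,F_4,E_7,E_8$.
After the matrix is multiplied by a very general element of the maximal torus,
the Galois group is $G$ in every type.

Every connected group is the Galois group of some $q$-difference equation, by an analytic
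construction of P.~Etingof~\cite{E} (see also~\cite{RS}), which does not address rigidity.
Rigid $q$-difference equations have been studied for $GL_n$ in~\cite{R3,SY}. The closest
earlier work is that of J.~Roques~\cite{R1,R2} on basic hypergeometric and $q$-Kloosterman
equations, where classical Galois groups are found; in type $A$ our equations are basic
hypergeometric. As far as we know, no rigid $q$-difference equation with Galois group
$F_4$, $E_6$, $E_7$ or $E_8$ was known.

We go beyond the direct analogue of~\cite{FG} in two ways. First, we describe \emph{all}
equations of the least possible irregularity and show that their formal types determine them.
(For differential equations, a lower bound on the irregularity is due to~\cite{KS}, and the
determination of the Frenkel--Gross connection by its formal types is due to~\cite{Y}.)
Second, in types $F_4,E_6,E_7,E_8$ we allow arbitrary exponents at $0$. For the classical
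groups and $G_2$ we compute the Galois group only when the exponents have no torsion.

The proofs combine two known theories. One is the dictionary between $q$-difference equations
and filtered bundles on the elliptic curve $\C^\times/q^{\Z}$, developed
in~\cite{BG,Sau,PR,RSZ} and by M.~Kontsevich and Y.~Soibelman. The other is the construction
by R.~Friedman and J.~Morgan~\cite{FM1} of Looijenga's weighted projective space~\cite{Lo}
from a minimally unstable $G$-bundle, see also~\cite{HS}. Our main observation is that the
affine cone in their construction is the space of Stokes data of an equation of least
irregularity.

\medskip
Here is the plan.

$\bullet$ Section~\ref{sec bundles} recalls these two theories and proves the lower bound
on the irregularity.

$\bullet$ Section~\ref{sec minimal} classifies the equations attaining the bound
(Theorem~\ref{classification}) and treats their rigidity (Theorem~\ref{rigidity}).
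It also realizes them by affine Coxeter elements (Proposition~\ref{Coxeter}).

$\bullet$ Section~\ref{sec Galois} contains the results on Galois groups,
Theorems~\ref{torsion-free} and~\ref{all exponents}.

$\bullet$ The Appendices contain the proofs of Proposition~\ref{Newton computation},
Theorem~\ref{rigidity}(b) and Theorem~\ref{all exponents}.


\section{$q$-connections and bundles on an elliptic curve}\label{sec bundles}

\subsection{Special nodes}
\

Let $G$ be a simple simply connected complex group of rank $r$, with Lie algebra $\g$,
maximal torus and Borel subgroup $T\subset B$, root system $\Delta$ and Weyl group $W$.
Simple roots are numbered as in~\cite{Bo}. We write $X,Q,Q^\vee$ for the weight, root and
coroot lattices, $\omega_j$ and $\omega_j^\vee$ for the fundamental weights and coweights,
$2\rho$ for the sum of the positive roots, and $V(\mu)$ for the irreducible representation
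of highest weight $\mu$. For rational coweights, $\nu\geq\nu'$ means that $\nu-\nu'$ is a
nonnegative combination of simple coroots. Put
$\nu_j:=\omega_j^\vee/\pr{\omega_j}{\omega_j^\vee}$.

\begin{Def}[\cite{FM1}]
A node $i$ of the Dynkin diagram is \textbf{special} if $\alpha_i$ is long and each
component of the complement of $i$ is of type $A$ and is joined to $i$ at an end.
We call these components the \textbf{legs}.
\end{Def}

In type $A$ all nodes are special. Otherwise there is exactly one special node: $r-1$ in
$B_r$, $r$ in $C_r$, the trivalent node in $D_r$ and $E_r$, and $2$ in $F_4$ and $G_2$.
For special $i$, the tables of~\cite{Bo} give
\begin{equation}\label{tables}
  \pr{2\rho}{\nu_i}=r+1,\qquad\text{and outside type $A$,}\quad
  \pr{\omega_i}{\nu_j}\geq 1\ \text{ for all } j.
\end{equation}
Let $P=MU\supset B$ be the maximal parabolic subgroup of a special node $i$ with legs
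$A_{n_1-1},\ldots,A_{n_p-1}$. The group $M$ is the semidirect product of $\prod SL_{n_l}$
and $\alpha_i^\vee(\C^\times)$, and in suitable bases $\alpha_i^\vee(s)$ acts on each factor
as $\operatorname{diag}(s,1,\ldots,1)$. Hence
\begin{equation}\label{Levi}
  M\simeq\Big\{(s,g_1,\ldots,g_p)\in\C^\times\times\prod GL_{n_l}\ :\ \det g_l=s\Big\}.
\end{equation}
Here $s=\omega_i$, and $\nu_i$ acts on $\C^{n_l}$ by the scalar $1/n_l$.

\subsection{Slopes}
\

Fix $q$ with $0<|q|<1$, and put $\sigma f(z)=f(qz)$, $\sE=\C^\times/q^{\Z}$ and
$R=\C[z^{\pm1}]$. Let $k$ be one of the fields $k_0,k_\infty$ of meromorphic germs at
$0,\infty$, and let $\hat k$ be its completion. A \emph{module} over $R$, $k$ or $\hat k$ is
a free module of finite rank with a semilinear bijection $\Phi=A^{-1}\sigma$, so that
$\Phi y=y$ reads $y(qz)=A(z)y(z)$. Over $R$ or $k$, the identification
$(z,y)\sim(qz,A(z)y)$ defines a vector bundle on $\sE$, whose sections are the holomorphic
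solutions. The line bundle of $A=cz^m$ has degree $-m$.

A module over $k$ or $\hat k$ is \emph{pure of slope} $s$ if, after a root of $z$ is
adjoined, it can be given by a matrix $z^{-s}C$ with $C$ constant. It is \emph{regular
singular} if it is pure of slope $0$. We need the following standard facts.

\begin{Thm}[\cite{Sau,PR}]\label{local}
(a) A module over $k$ has a unique increasing filtration $F_{\leq s}$ whose $s$-th graded
piece is pure of slope $s$. The filtration is functorial, exact, and compatible with tensor
products and duals. It splits uniquely over $\hat k$.

\noindent
(b) Completion is an equivalence between pure modules of slope $s$ over $k$ and over
$\hat k$. The bundle of such a module is semistable of slope $s$. In particular, $s$ times
the rank is an integer.

\noindent
(c) A regular singular module is given by a constant matrix, whose eigenvalues in $\sE$ are
called the exponents. Its Galois group is the product of a unipotent group of dimension
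at most one and the diagonalizable group whose character group is generated by the exponents
in $\sE$. If $A$ is holomorphic and invertible at $0$, its module over $k_0$ is regular
singular with the same exponents as $A(0)$, and is isomorphic to that of $A(0)$ when $A(0)$
is unipotent.

\noindent
(d) A pure module of rank $n$ and slope $\pm1/n$ is irreducible, and the image of its Galois
group in $PGL_n$ is $(\Z/n)^2$.
\end{Thm}

We have $\Phi^n=A_n^{-1}\sigma^n$, where $A_n=\sigma^{n-1}(A)\cdots\sigma(A)A$. A change of
basis replaces $A_n$ by $\sigma^n(g)A_ng^{-1}$. So if $s_1,s_2,\ldots$ are the slopes,
counted with multiplicity, then by part~(a)
\begin{equation}\label{growth}
  \text{the elementary divisors of $A_n$ are } z^{-ns_j+O(1)}.
\end{equation}
The next lemma is also classical.

\begin{Lem}\label{convergence}
Let $N$ be a module over $k$ and $f\in N$. Consider the equation $\Phi y-y=f$.

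\noindent
(a) If all slopes are $\leq0$, every solution holomorphic on a punctured disc is meromorphic.

\noindent
(b) If all slopes are $\geq0$, every formal solution converges.
\end{Lem}

\begin{proof}
Replacing $(z,\Phi)$ by $(z^{-1},\Phi^{-1})$ preserves slopes, so we may take $k=k_0$.
Let $L$ be a lattice in $N$.

(a) By~\eqref{growth}, $\sum_{n\geq0}\Phi^{-n}L$ is a lattice. In a basis of it $A$ is
holomorphic at $0$. Iterating $y(qz)=A(z)(y(z)+f(z))$ shows that $y$ has moderate growth.

(b) Using $\sum_{n\geq0}\Phi^nL$, we may assume that $A^{-1}$ is holomorphic. For large $n$,
$\Phi$ is a contraction on the bounded holomorphic vectors on a small disc which vanish to
order $n$, and $\Phi-1$ is injective on formal series of order at least $n$. Apply this to
$y$ minus a long truncation of $y$.
\end{proof}

\subsection{Newton points}
\

\begin{Def}
A \textbf{$q$-connection} is an element $A\in G(R)$. It is \textbf{equivalent} to
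$\sigma(g)Ag^{-1}$ for $g\in G(R)$. Equivalence over $k$ and $\hat k$ is defined in the
same way.
\end{Def}

A $q$-connection gives a $G$-bundle $\CE_A$ on $\sE$, and a module $V_A$ for every
representation $V$ of $G$. We call $A$ \emph{regular singular at $0$} if all $V_A$ are so
over $k_0$; it is enough to check this for $V=\g$. In that case $\CE_A$ is semistable,
because its adjoint bundle is.

The slope filtrations at $\infty$ form a filtration of the fibre functor
$V\mapsto V\otimes k_\infty$, and such a filtration is split by a rational
cocharacter~\cite[IV.2]{Saa}. So there is a unique dominant rational coweight $\nu$, the
\emph{Newton point} of $A$, with the following property: after an equivalence over
$k_\infty$, each $F_{\leq s}V_A$ is spanned by the weight spaces $V_\mu$ with
$-\pr{\mu}{\nu}\leq s$. Then $A$ takes values in the standard parabolic subgroup of $\nu$,
and we obtain a canonical reduction $\CP_A$ of $\CE_A$ to this subgroup.
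The \emph{irregularity}
$$\Irr(A):=\pr{2\rho}{\nu}=\tfrac12\sum_{\beta\in\Delta}|\pr{\beta}{\nu}|$$
is the sum of the positive slopes of $\g_A$ at $\infty$. The following inequality appears
for Harder--Narasimhan types in~\cite{FM2}.

\begin{Lem}\label{bound}
If $\nu\ne0$, then $\nu\geq\nu_i$ for a special node $i$. Hence $\Irr(A)\geq r+1$, with
equality if and only if $\nu=\nu_i$ for a special $i$.
\end{Lem}

\begin{proof}
Note first that $c:=\pr{\omega_j}{\nu}\geq1$ implies $\nu\geq\nu_j$. Indeed, $\nu-c\nu_j$
lies in the span of the $\alpha_l^\vee$ with $l\neq j$ and is dominant for these roots,
so $\nu\geq c\nu_j\geq\nu_j$.

Choose $j$ with $\pr{\alpha_j}{\nu}>0$. The part of $V(\omega_j)_A$ of lowest slope has rank
one, so the positive number $\pr{\omega_j}{\nu}$ is an integer. Thus $\nu\geq\nu_j$, which
settles type $A$. In the other types $\pr{\omega_i}{\nu}\geq\pr{\omega_i}{\nu_j}\geq1$
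by~\eqref{tables}, and so $\nu\geq\nu_i$.
\end{proof}

\begin{Prop}\label{RH}
Let $A,A'$ be regular singular at $0$, with the same Newton point. Then equivalences from
$A$ to $A'$ correspond bijectively to isomorphisms $\CP_A\to\CP_{A'}$.
\end{Prop}

\begin{proof}
An isomorphism $\CP_A\to\CP_{A'}$ is a holomorphic map $g\colon\C^\times\to G$ which
satisfies $\sigma(g)A=A'g$ and respects the slope filtrations near $\infty$. Every
equivalence is such a map. Conversely, let $V$ be faithful. Then $g$ is a holomorphic
solution of $\Hom(V_A,V_{A'})$. This module is regular singular at $0$, and near $\infty$
the solution lies in $F_{\leq0}$. By Lemma~\ref{convergence}(a), $g$ is meromorphic at both
points, so $g\in G(R)$.
\end{proof}

\subsection{The parabolic construction}
\

Put $\sE_G:=T/q^{Q^\vee}=\Hom(X,\sE)$ and write $\bar t\in\sE_G$ for the image of $t\in T$.
The map $t\mapsto\CE_t$ identifies $\sE_G/W$ with the moduli space $\CM$ of semistable
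$G$-bundles on $\sE$, see~\cite{La}. If $A$ is regular singular at $0$, we call the point
$[\CE_A]\in\CM$, or any $\bar t$ above it, the \emph{exponent} of $A$.

\begin{Lem}\label{exponent}
If $A\in G(\C[z])$ and the semisimple part of $A(0)$ is conjugate to $t\in T$, then the
exponent of $A$ is $\bar t$.
\end{Lem}

\begin{proof}
The family $A(\epsilon z)$, $\epsilon\in\C$, gives a continuous map $\C\to\CM$. It is
invariant under $\epsilon\mapsto q\epsilon$, because every $q$-connection is equivalent to
its image under $\sigma$. Hence it is constant, and $[\CE_A]=[\CE_{A(0)}]$. Finally, $t$ is
a limit of conjugates of $A(0)$.
\end{proof}

Let $i$ be special, and let $\eta$ be an $M$-bundle such that $\omega_i(\eta)$ has degree
$-1$ and the bundles associated with the $\C^{n_l}$ in~\eqref{Levi} are semistable.
By~\cite{At} these bundles are stable and are determined by their determinant. So $\eta$ is
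determined by the line bundle $\omega_i(\eta)$, and $\Aut(\eta)=Z(M)$. Let
$H^1(\sE,U(\eta))$ be the set of isomorphism classes of $P$-bundles equipped with an
identification of the induced $M$-bundle with $\eta$. Its origin is the split bundle, which
is unstable as a $G$-bundle. The following is the main result of~\cite{FM1}.

\begin{Thm}[\cite{FM1}]\label{FM}
The set $H^1(\sE,U(\eta))$ is an affine space on which $Z(M)/Z(G)\simeq\C^\times$ acts
linearly. The weights are $1$ and the coefficients of $\theta^\vee$ in the simple coroots.
Every nonzero point gives a semistable $G$-bundle with $r$-dimensional automorphism group,
and the resulting map
$$\big(H^1(\sE,U(\eta))\setminus\{0\}\big)/\C^\times\longrightarrow\CM$$
is an isomorphism.
\end{Thm}


\section{Classification, rigidity, and Coxeter realization}\label{sec minimal}

\begin{Def}
A $q$-connection $A$ is \textbf{minimal} if it is regular singular at $0$ and $\Irr(A)=r+1$.
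\end{Def}

Let $\dot s_j$ be the image of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the root subgroup $SL_2$
of $\alpha_j$. Given a special node $i$, order the nodes as follows: first $i$, then the legs
one after another, each starting from the neighbour of $i$. For $a\in\C^r$ and
$\lambda\in\C^\times$, form the ordered product
\begin{equation}\label{normal form}
  A_{i,a,\lambda}(z):=x_{\alpha_i}(a_i+\lambda z)\,\dot s_i\prod_{j\neq i}x_{\alpha_j}(a_j)\,\dot s_j .
\end{equation}
Its value at $z=0$ runs over Steinberg's cross-section~\cite{St}. Therefore the semisimple
part $t(a)$ of this value gives a bijection $\C^r\to T/W$.

\begin{Thm}\label{classification}
(a) A $q$-connection is minimal if and only if it is equivalent to some $A_{i,a,\lambda}$.

\noindent
(b) $A_{i,a,\lambda}$ and $A_{i',a',\lambda'}$ are equivalent if and only if $i=i'$,
$\lambda'/\lambda\in q^{\Z}$, and $t(a),t(a')$ have the same image in $\sE_G/W$.
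\end{Thm}

Minimal $q$-connections are rigid both in the physical and in the cohomological sense.

\begin{Thm}\label{rigidity}
Let $A$ be a minimal $q$-connection.

\noindent
(a) A $q$-connection equivalent to $A$ over $\hat k_0$ and over $\hat k_\infty$ is
equivalent to $A$.

\noindent
(b) Let $f\in\g_A$. If $\Phi y-y=f$ is solvable over $\hat k_0$ and over $\hat k_\infty$,
then it is solvable over $R$. In other words, a first order deformation of $A$ which is
formally trivial at $0$ and $\infty$ is trivial.
\end{Thm}

We prove Theorems~\ref{classification} and~\ref{rigidity}(a) in the next subsection, and
Theorem~\ref{rigidity}(b) in Appendix~\ref{app rigidity}.

\begin{Rem}
(a) For $SL_2$ we have
$A=\left(\begin{smallmatrix}a+\lambda z&-1\\1&0\end{smallmatrix}\right)$, a $q$-Bessel equation.

\noindent
(b) The cross-section was used as a normal form for $q$-difference operators in~\cite{SS}.
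A spectral parameter attached to the special node also occurs in the spectral curves of
relativistic Toda lattices, see~\cite{KM}.
\end{Rem}

\subsection{Invariants of a minimal $q$-connection}
\

By Lemma~\ref{bound}, a minimal $q$-connection $A$ has Newton point $\nu_i$ for a special
node $i$. It has two further invariants. One is its exponent. The other is the line bundle
$\CL_A:=\omega_i(\CP_A)$ of degree $-1$, which is the bundle of the rank one module
$F_{\leq-1}V(\omega_i)_A$.

\begin{Prop}\label{invariants}
Let $A$ be minimal.

\noindent
(a) The node, the exponent and $\CL_A$ determine $A$ up to equivalence.

\noindent
(b) The adjoint bundle of $\CE_A$ has an $r$-dimensional space of sections.

\noindent
(c) The group $\Aut(A)$ of self-equivalences is isomorphic to the stabilizer in $Z(M)$ of a
nonzero point of $H^1(\sE,U(\eta))$ above the exponent.
\end{Prop}

\begin{proof}
Let $\eta$ be the $M$-bundle induced by $\CP_A$. The representation $\C^{n_l}$ of $M$ occurs
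in a representation $V$ of $G$, so its module is a summand of a graded piece of $V_A$.
It is therefore pure, and $\eta$ is as in Theorem~\ref{FM}. The class $\zeta$ of $\CP_A$ in
$H^1(\sE,U(\eta))$ is nonzero, since $\CE_A$ is semistable. This gives~(b).

If $A'$ has the same invariants, its $M$-bundle is isomorphic to $\eta$. By
Theorem~\ref{FM}, its class lies in the $Z(M)$-orbit of $\zeta$. So $\CP_A\simeq\CP_{A'}$,
and Proposition~\ref{RH} gives~(a).

The same proposition gives $\Aut(A)=\Aut(\CP_A)$. The image of this group in
$\Aut(\eta)=Z(M)$ is the stabilizer of $\zeta$. The kernel is trivial, because the twisted
form of $U$ is filtered by semistable bundles of negative degree. This proves~(c).
\end{proof}

The invariants of~\eqref{normal form} at infinity are computed in Appendix~\ref{app Newton}:

\begin{Prop}\label{Newton computation}
The Newton point of $A=A_{i,a,\lambda}$ is $\nu_i$, and $\CL_A$ is the line bundle of the
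scalar equation $y(qz)=\lambda z\,y(z)$.
\end{Prop}

\begin{proof}[Proof of Theorems~\ref{classification} and~\ref{rigidity}(a)]
By Proposition~\ref{Newton computation} and Lemma~\ref{exponent}, $A_{i,a,\lambda}$ is
minimal, and its exponent is the image of $t(a)$. The bundles of the equations
$y(qz)=\lambda zy(z)$, for $\lambda\in\C^\times/q^{\Z}$, are all the line bundles of degree
$-1$, each occurring once. So the $A_{i,a,\lambda}$ realize all values of the three
invariants, and Theorem~\ref{classification} follows from Proposition~\ref{invariants}(a).

Now let $A'$ be formally equivalent to a minimal $A$ at both points. Slopes are formal
invariants, so $A'$ is minimal with the same node. Theorem~\ref{local}(b) gives
$\CL_{A'}\simeq\CL_A$. The formal equivalence at $0$ converges by
Lemma~\ref{convergence}(b), so $\CE_{A'}\simeq\CE_A$. Apply Proposition~\ref{invariants}(a).
\end{proof}

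\subsection{Realization by affine Coxeter elements}
\

Put $y_j(c):=x_{-\alpha_j}(c)$ for $1\leq j\leq r$, and $y_0(c):=x_\theta(cz)$.

\begin{Prop}\label{Coxeter}
Let $j_0,\ldots,j_r$ be any ordering of $0,\ldots,r$, let $t\in T$, and let
$c_0,\ldots,c_r\in\C^\times$. Then
$$K:=t\,y_{j_0}(c_0)\cdots y_{j_r}(c_r)$$
is a minimal $q$-connection with exponent $\bar t$.
\end{Prop}

\begin{proof}
The exponent is given by Lemma~\ref{exponent}. Let $I\subset G(\C[[z^{-1}]])$ be the preimage
of $B$, and let $L=\Lie I$. We have $\sigma(I)=I$ and $y_j(c)\in Is_jI$ for $c\neq0$. Thus
$K\in IwI$ for a Coxeter element $w$ of the affine Weyl group. The power $w^n$ has length
$n(r+1)$ by~\cite{Sp}. So $K_n=\sigma^{n-1}(K)\cdots K$ lies in $Iw^nI$, and
$\dim\big((L+\Ad(K_n)L)/L\big)=n(r+1)$. By~\eqref{growth} this dimension is
$n\Irr(K)+O(1)$.
\end{proof}

\begin{Rem}
(a) Outside type $A$ it follows that $K$ does not depend on the ordering or on the $c_j$,
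up to equivalence and rescaling of $z$.

\noindent
(b) Take $q=e^{\epsilon}$, $t=\exp(\epsilon h)$ and $c_j=\epsilon$. As $\epsilon\to0$, the
equation $Y(qz)=K(z)Y(z)$ tends to $zY'=(h+\sum_je_{-\alpha_j}+ze_\theta)Y$. For $h=0$ this
is the equation of~\cite{FG}.
\end{Rem}


\section{Galois groups}\label{sec Galois}

\subsection{The local groups}
\

Modules over $R$ form a full Tannakian subcategory of the modules over $\C(z)$, closed under
subquotients. Indeed, submodules extend by saturation, and the poles of a morphism in
$\C^\times$ form a finite $q$-invariant set, which must be empty. The \emph{Galois group}
$\Gamma\subset G$ of $A$ is the Tannakian group of the category generated by the $V_A$.
Extending scalars to $k_0$ and to $\hat k_\infty$ gives subgroups $\Lambda_0$ and
$\Lambda_\infty$ of $\Gamma$. All these groups are defined up to conjugacy.

From now on $A$ is minimal, with node $i$ and exponent $\bar t$. The grading by slopes is a
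central rational cocharacter of $\Lambda_\infty$. After conjugation it is $-\nu_i$, and then
$Z(M)^\circ\subset\Lambda_\infty\subset M$.

\begin{Lem}\label{local groups}
(a) $\Lambda_\infty$ is reductive, and its centralizer in $G$ is $Z(M)$.

\noindent
(b) In a representation of $\Gamma$ on which $\nu_i$ acts trivially, the images of
$\Lambda_0$, $\Lambda_\infty$ and $\Gamma$ coincide and are commutative. In particular,
$\Gamma=\Gamma^\circ\Lambda_0=\Gamma^\circ\Lambda_\infty$, and $\Gamma/\Gamma^\circ$ is
commutative.

\noindent
(c) $\Gamma$ lies in no proper parabolic subgroup of $G$. It is reductive, and $\g^\Gamma=0$.
\end{Lem}

\begin{proof}
(a) By Theorem~\ref{local}(d), $\Lambda_\infty$ is irreducible on each $\C^{n_l}$. So it is
reductive. Its centralizer lies in the centralizer $M$ of $Z(M)^\circ$, and Schur's lemma
applies.

(b) Such a representation corresponds to a module over $R$ which is regular singular at both
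points. Restricting these modules to either point is an equivalence with the local regular
singular modules. It is essentially surjective because the latter are given by constant
matrices. It is fully faithful because a local morphism extends to $\C^\times$ by the
difference equation, and is meromorphic at the other point by Lemma~\ref{convergence}(a).
Now use Theorem~\ref{local}(b,c).

(c) Suppose that $\Gamma$ lies in a proper parabolic subgroup $P'$. The reductive group
$\Lambda_\infty$ lies in a Levi subgroup $M'$ of $P'$, and (a) gives
$Z(M')^\circ=Z(M)^\circ$. So $P'$ has a character $\chi$ with $\pr{\chi}{\nu_i}\neq0$. Its
restriction to $\Gamma$ gives a rank one module over $R$, with slope $0$ at $0$ and nonzero
slope at $\infty$. But the matrix of such a module is $cz^m$, with slope $-m$ at both points.
This is a contradiction. It follows that $\Gamma$ is reductive, by the Borel--Tits theorem.
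Finally $\g^\Gamma\subset\C\nu_i$ by (a), and $\nu_i$ is not fixed because
$\Gamma\not\subset M$.
\end{proof}

\subsection{Torsion-free exponents}
\

Call $\bar t$ \emph{torsion-free} if the subgroup $\bar t(X)\subset\sE$ is torsion-free.
This holds for $\bar t=1$ and for very general $\bar t$. The \emph{folded subgroups} of
$(G,i)$ are the simply connected subgroups $H$ in the list
\begin{equation}\label{folded}
  C_n\subset A_{2n-1}\ (i=n\geq 2),\quad B_{n-1}\subset D_n,\quad G_2\subset D_4,\quad
  G_2\subset B_3,\quad F_4\subset E_6.
\end{equation}
They are the fixed groups of diagram automorphisms preserving $i$, together with the
inclusion $G_2\subset B_3$ inside $D_4$. In $D_4$ we count all three subgroups $B_3$.
The simple coroots of a fixed group are the orbit sums of the simple coroots of $G$, and
the orbit $\{i\}$ is its special node. Hence $\nu_i$ is the same for $H$ and for $G$, and a
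minimal $q$-connection for $H$ is minimal for $G$, with node $i$.

\begin{Thm}\label{torsion-free}
If $\bar t$ is torsion-free, then $\Gamma$ is $G$ or is conjugate to a folded subgroup. It is
conjugate to a subgroup of a given folded subgroup $H$ if and only if
$\bar t\in W\cdot\sE_H$.
\end{Thm}

\begin{proof}
As in~\cite{FG}, we use the list of overgroups of a regular unipotent element. Since
$\Lambda_0$ need not contain such an element, we will produce one from a second
$q$-connection.

By Theorems~\ref{classification} and~\ref{local}(c), $\Lambda_0$ is the product of a torus
and a unipotent group. So $\Gamma$ is connected and semisimple, by
Lemma~\ref{local groups}(b,c). The component of $\nu_i$ in each simple factor of
$\Lie\Gamma$ is nonzero by Lemma~\ref{local groups}(b), and is fixed by $\Lambda_\infty$.
Since $\g^{\Lambda_\infty}$ is a line, $\Gamma$ is simple.

Torsors under a connected reductive group on $\C^\times$ are trivial, so we may assume that
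$A\in\Gamma(R)$. Over $k_0$ it is $\Gamma$-equivalent to an element of $\Lambda_0(k_0)$.
Every character of $\Lambda_0$ sends this element to a germ of order $0$, because the slopes
at $0$ vanish. Equivalence preserves the homotopy class of a loop, so
$A\colon\C^\times\to\Gamma$ is null-homotopic. It therefore lifts to the simply connected
cover $\tilde\Gamma$.

Apply Lemma~\ref{bound} to $\tilde\Gamma$. The Newton point $\nu$ of the lift dominates the
coweight $\nu'$ of a special node of $\tilde\Gamma$, so $\nu'$ lies in the convex hull of the
Weyl group orbit of $\nu$. Let $A'$ be a $q$-connection~\eqref{normal form} for
$\tilde\Gamma$ with Newton point $\nu'$ and with $u:=A'(0)$ unipotent. The function
$\frac12\sum_{\beta\in\Delta}|\pr{\beta}{\cdot}|$ is convex and invariant under the Weyl group
of $\tilde\Gamma$. Thus the image of $A'$ in $G$ has positive irregularity at most
$\Irr(A)=r+1$, and so it is minimal. By Theorem~\ref{local}(c), the space of sections of its
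adjoint bundle is $\g^u$. Proposition~\ref{invariants}(b) now shows that the image of $u$ in
$\Gamma$ is a regular unipotent element of $G$.

The proper simple subgroups of $G$ containing such an element are known~\cite{Dy},
see also~\cite{TZ}. They are the principal $A_1$, the subgroups $B_n\subset A_{2n}$ and
$G_2\subset A_6$, and those of~\eqref{folded} without the condition $i=n$. The principal
$A_1$ is excluded, because $\nu_i$ is not regular for $r>1$. In type $A_r$ the eigenvalues of
$\nu_i$ on $\C^{r+1}$ are $1/i$ and $-1/(r+1-i)$, so $\Gamma$ can preserve a nondegenerate
bilinear form only if $2i=r+1$. This proves the first assertion.

If $\Gamma\subset H$, then $\CE_A$ is induced from a semistable $H$-bundle, so
$\bar t\in W\cdot\sE_H$. Conversely, let $\bar t\in\sE_H$, and take a minimal $q$-connection
for $H$ with this exponent. By Theorem~\ref{classification} it becomes equivalent to $A$ in
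$G$ after a rescaling of $z$. Hence $\Gamma$ is conjugate to a subgroup of $H$.
\end{proof}

\begin{Cor}
Every simple simply connected group $G$ is the Galois group of a rigid $q$-connection. One
can take $K$ of Proposition~\ref{Coxeter}, with $\omega_1(t),\ldots,\omega_r(t),q$
multiplicatively independent. In types $G_2,F_4,E_7,E_8$ one can take $t=1$, as
in~\eqref{example}.
\end{Cor}

\subsection{Arbitrary exponents in types $F_4,E_6,E_7,E_8$}
\

Let $\bar t|_Q\in\Hom(Q,\sE)$ be the restriction of the exponent to the root lattice.

\begin{Thm}\label{all exponents}
Let $A$ be a minimal $q$-connection with an arbitrary exponent $\bar t$.

\noindent
(a) Let $G$ be of type $E_6$, $E_7$ or $E_8$. Then $\Gamma=G$ if and only if the stabilizer
of $\bar t|_Q$ in $\Aut(\Delta)$ is generated by root reflections.

\noindent
(b) Let $G$ be of type $F_4$, and regard $\bar t$ as an exponent for $E_6\supset F_4$. Then
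$\Gamma=G$ if and only if the stabilizer of $\bar t|_{Q(E_6)}$ in $W(E_6)$ is generated by
root reflections.
\end{Thm}

The proof occupies Appendix~\ref{app exponents}.


\appendix

\section{Proof of Proposition~\ref{Newton computation}}\label{app Newton}

Write $\alpha=\alpha_i$, $\nu=\nu_i$, $y=a_i+\lambda z$, $\dot w=\prod_{j\neq i}\dot s_j$ and
$\epsilon=\frac12\pr{\alpha}{\nu}>0$. For a leg with simple roots
$\gamma_1,\ldots,\gamma_{n-1}$, where $\gamma_1$ is adjacent to $\alpha$, put
$\beta_m=\gamma_1+\cdots+\gamma_m$. Then $\pr{\beta_m}{\alpha^\vee}=-1$. In $SL_2$ we have
$x_\alpha(y)\dot s_i=x_{-\alpha}(y^{-1})x_\alpha(-y)\alpha^\vee(y)$. Moving $\alpha^\vee(y)$
and the $\dot s_j$ to the right gives
\begin{equation}\label{factored}
  A=x_{-\alpha}(y^{-1})\,x_\alpha(-y)\prod_{\text{legs}}\prod_{m=1}^{n-1}
  x_{\beta_m}(\pm a_{\gamma_m}y^{-1})\cdot\alpha^\vee(y)\,\dot w.
\end{equation}

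Let $\xi$ be the element of the span of the coroots of the legs with
$\pr{\gamma_m}{\xi}=1/n$ on each leg. We claim that
\begin{equation}\label{xi}
  \xi-w\xi=\nu-\alpha^\vee,\qquad \pr{\alpha}{\xi}=\epsilon-1.
\end{equation}
Both sides of the first equality lie in the span of the coroots of the legs. They pair to $1$
with $\gamma_1$ and to $0$ with the other $\gamma_m$, because $w^{-1}\gamma_1=-\beta_{n-1}$
and $w^{-1}\gamma_m=\gamma_{m-1}$ for $m>1$. Next, the coefficient of $\gamma_1^\vee$ is
$\frac{n-1}{2n}$ in $\xi$ and $\frac{n-1}{n}$ in $\nu-\alpha^\vee$. Hence
$\pr{\alpha}{\xi}=\frac12\pr{\alpha}{\nu-\alpha^\vee}$, which is the second equality.

Adjoin suitable roots of $z$ and $q$, and put $\tilde A=\sigma(z^\xi)Az^{-\xi}$.
By~\eqref{factored} and~\eqref{xi} we have $\tilde A=g_1z^\nu g_2$, where
\begin{align*}
  g_1&=q^\xi\,x_{-\alpha}(z^{1-\epsilon}y^{-1}),\\
  g_2&=x_\alpha(-z^{-1-\epsilon}y)\prod_{\text{legs}}\prod_{m=1}^{n-1}
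  x_{\beta_m}(\pm a_{\gamma_m}z^{m/n}y^{-1})\cdot\alpha^\vee(y/z)\,\dot w.
\end{align*}
Both factors are holomorphic at $\infty$, with values $q^\xi$ and
$\alpha^\vee(\lambda)\dot w$ in $M$.

Let $\pi$ be the projection of $V(\mu)$ onto the top eigenspace of $\nu$. On $V(\mu)$, the
limit of $z^{-\pr{\mu}{\nu}}\tilde A$ at $\infty$ is $g_1(\infty)\pi g_2(\infty)$. This
operator is not nilpotent, since $\pi$ commutes with $M$. So $\tilde A_n$ grows exactly like
$z^{n\pr{\mu}{\nu}}$. By~\eqref{growth}, the lowest slope of $V(\mu)_A$ is $-\pr{\mu}{\nu}$
for every dominant $\mu$. Thus the Newton point is $\nu$.

For $\mu=\omega_i$, the image of $\pi$ is the highest weight line, and the above limit is
$\lambda\pi$. Let $v$ span $F_{\leq-1}V(\omega_i)_A$, so that $Av=f\sigma(v)$ for a germ $f$
with a simple pole at $\infty$. Rescale $z^\xi v$ to have a finite nonzero value at $\infty$.
This value is an eigenvector of $\lambda\pi$ with nonzero eigenvalue, so it is a highest
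weight vector. We may therefore normalize $v$ to have highest weight coordinate $1$. Since
$\pr{\omega_i}{\xi}=0$, the vector $z^\xi v$ then needs no rescaling, and
$\tilde Az^\xi v=f\sigma(z^\xi v)$ gives $f=\lambda z(1+O(z^{-1}))$. The module with matrix
$f$ is isomorphic to the one with matrix $\lambda z$. \qed


\section{Proof of Theorem~\ref{rigidity}(b)}\label{app rigidity}

We denote by $\g\supset\fp\supset\fu$ also the bundles associated with $\CP_A$ and the Lie
algebras of $G\supset P\supset U$. The subbundles $\fp$ and $\fu$ correspond to $F_{\leq0}$
and $F_{<0}$ at $\infty$.

A section of $\fp$ is meromorphic at $0$ and $\infty$ by Lemma~\ref{convergence}(a), so it
gives an element of $\g^\Gamma$. Hence $H^0(\fp)=0$ by Lemma~\ref{local groups}(c). The
bundle $\g/\fu$ is dual to $\fp$ and has degree $r+1$. Serre duality and the Riemann--Roch
theorem give $\dim H^0(\g/\fu)=r+1$. The space $H^0(\g)$ has dimension $r$ by
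Proposition~\ref{invariants}(b), and it injects into $H^0(\g/\fp)$. The central element
$\nu_i$ is a nonzero section of $\fp/\fu$. Therefore
\begin{equation}\label{sections}
  H^0(\g/\fu)=H^0(\g)\oplus\C\nu_i.
\end{equation}

Now suppose that $\Phi y-y=f$ is formally solvable at both points. The solution $y_0$ at $0$
converges by Lemma~\ref{convergence}(b), and the equation extends it holomorphically to
$\C^\times$. The solution at $\infty$ converges modulo $F_{<0}$, by the same lemma. So there
is $y_\infty\in\g\otimes k_\infty$ with $f':=f-(\Phi y_\infty-y_\infty)\in F_{<0}$.

The difference $d=y_0-y_\infty$ satisfies $\Phi d-d=f'$, and thus defines a section of
$\g/\fu$. By~\eqref{sections}, after subtracting from $y_0$ a section of $\g$, we may assume
that $d$ takes values in $F_{\leq0}$. Lemma~\ref{convergence}(a) shows that $y_0$ is still
meromorphic at $0$ and that $d$ is meromorphic at $\infty$. Hence $y_0$ is a solution
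over~$R$. \qed


\section{Proof of Theorem~\ref{all exponents}}\label{app exponents}

Let $G$ be of type $E_6$, $E_7$ or $E_8$. The numbers $n_l$ are $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$, and $e:=\pr{\omega_i}{\omega_i^\vee}$ is $6$, $12$ or $30$. The coweight
$\omega_i^\vee$ grades $\g=\bigoplus\g_d$ and $\h:=\Lie\Gamma=\bigoplus\h_d$. As a module over
$\prod SL_{n_l}$, the space $\g_1$ is a tensor product of three standard representations.
The first lemma relates a drop of the Galois group to a symmetry of the equation.

\begin{Lem}\label{subgroups}
Suppose that $\Gamma\neq G$. Then either $\Gamma$ commutes with a nontrivial inner
automorphism of $\g$, or $G$ is of type $E_6$ and $\h$ is the fixed algebra, of type $F_4$ or
$C_4$, of an outer involution.
\end{Lem}

\begin{proof}
By Lemma~\ref{local groups}, $\h$ is reductive and $\h\neq\h_0$. Choose simple roots of $\h$
of nonnegative degree, and let $O$ be the set of those of positive degree. The fundamental
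coweights of $[\h,\h]$ indexed by $O$ lie in the centre of $\h_0$. The group $\Lambda_\infty$
preserves the grading, so it permutes them through diagram automorphisms. The orbit sums are
linearly independent elements of $\g^{\Lambda_\infty}=\C\omega_i^\vee$. Hence $O$ is a single
orbit, and its elements have a common degree $m$.

If $m>1$, then $\exp(2\pi\sqrt{-1}\,\omega_i^\vee/m)$ acts nontrivially on $\g$ and commutes
with $\Gamma^\circ\Lambda_\infty=\Gamma$. So let $m=1$. Then $\omega_i^\vee$ is the sum of the
fundamental coweights indexed by $O$. The $\Lambda_\infty$-modules $\h_{\pm1}$ are pure of
slope $\mp1/e$, so $e$ divides $\dim\h_1$. Also $\h_1\neq\g_1$, because $\g_{\pm1}$
generate $\g$. This excludes $E_8$, where $\dim\g_1=30$.

Put $n=2$ for $E_6$ and $n=3$ for $E_7$. This is one of the $n_l$, and it is prime to the
other two. By Theorem~\ref{local}(d), a subgroup of $\Lambda_\infty$ acts irreducibly on the
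tensor factor $\C^n$ of $\g_1$ and by scalars on the other factors. Thus
$\h_1=\C^n\otimes Y$ and $\h_{-1}=(\C^n)^*\otimes Y'$, and the Killing form pairs $Y$ with
$Y'$ perfectly. If $\pr{v'}{v}=0$, then $[v\otimes y,v'\otimes y']$ is a fixed nonzero
multiple of $\pr{y'}{y}\,v\otimes v'\in\ssl_n$. So $\h_0$ contains the ideal $\ssl_n$ of $\g_0$.

This $\ssl_n$ lies in a simple factor $\h'$ of $\h$. The factor $\h'$ contains
$\h_{\pm1}=[\ssl_n,\h_{\pm1}]$, so it is normalized by $\Gamma$. The coroots of $\h'$ lie in
$Q^\vee$ after conjugation, and those of $\ssl_n$ have the least possible squared length $2$.
So the diagram of $\h'$ has at most $r$ nodes, and it has the following two properties.

$\bullet$ The complement of $O$ has a component $A_{n-1}$ of long roots, adjacent to every
node of $O$.

$\bullet$ The sum of the fundamental coweights indexed by $O$ has squared length $e$, the
short coroots having squared length $2$.

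\noindent
For proper $\h'$, the diagrams with the first property are as follows.
$$
\begin{array}{c|l|l|c}
 n & \h' & O & \text{squared length}\\ \hline
 2,3 & A_l,\ B_l,\ D_l & \text{one or two nodes} & \leq4\\
 2 & D_4 & \{1,3,4\} & 6\\
 2 & C_l & \{l-1\} & 2l-2\\
 2 & G_2 & \{1\} & 6\\
 2 & F_4 & \{2\} & 6\\
 3 & F_4 & \{3\} & 12\\
 3 & E_6 & \{4\} & 6\\
 3 & E_6 & \{3,5\} & 12
\end{array}
$$
For $G_2$ we have $\dim\h_1=2$, and for $F_4$ with $O=\{3\}$ we have $\dim\h_1=6$. These are
not divisible by $e$. So $\h'$ is of type $D_4$, $C_4$ or $F_4$ in $E_6$, or of type $E_6$
in $E_7$.

We identify these subalgebras from~\cite{Dy}. Those of type $C_4$ and $F_4$ in $E_6$ are the
fixed algebras of outer involutions. They are maximal, so $\h=\h'$. Those of type
$D_4\subset E_6$ and $E_6\subset E_7$ are derived algebras of Levi subalgebras. Their
connected centralizer in the adjoint group is a nontrivial torus, on which their normalizer
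acts through $S_3$ and $S_2$ respectively. Since $\Gamma/\Gamma^\circ$ is commutative,
$\Gamma$ acts on this torus through a group of order $1$ or $p$, where $p\in\{2,3\}$. It
therefore fixes a nontrivial $p$-torsion point.
\end{proof}

The second lemma reads the symmetries off the exponent.

\begin{Lem}\label{symmetries}
The centralizer of $\Gamma$ in $\Aut(\g)$ is trivial if and only if the stabilizer $\Omega$
of $\bar t|_Q$ in $\Aut(\Delta)$ is generated by root reflections. The same holds with the
group of inner automorphisms and $W$ in place of $\Aut(\g)$ and $\Aut(\Delta)$.
\end{Lem}

\begin{proof}
Let $W_{\bar t}\subset\Omega$ be the stabilizer of $\bar t$ in $W$. We first show that
\begin{equation}\label{inner}
  \Aut(A)=Z(G)\iff W_{\bar t}\text{ is generated by reflections}.
\end{equation}
The weights in Theorem~\ref{FM} are $(1,1,1,2,2,2,3)$, $(1,1,2,2,2,3,3,4)$ or
$(1,2,2,3,3,4,4,5,6)$. Every nontrivial element of $\C^\times$ moves at least four
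coordinates. By the Chevalley--Shephard--Todd theorem, a point of $\CM$ is therefore smooth
exactly when the points above it have trivial stabilizer. By Proposition~\ref{invariants}(c),
this means $\Aut(A)=Z(G)$. The same theorem applied to $\CM=\sE_G/W$ gives~\eqref{inner}.

The centralizer of $\Gamma$ in $\Aut(\g)$ is the group of Lie algebra automorphisms of the
module $\g_A$. To describe it, fix $\log q$ and a set of representatives $\varpi$, including
$0$, for the coweights modulo $Q^\vee$. Every element of $\Aut(\g)(R)$ has the form
$\Ad(g)\Ad(z^\varpi)\tau$ with $g\in G(R)$, for a unique $\varpi$ and a unique diagram
automorphism $\tau$. For $\phi=(c,\varpi,\tau)$ with $c\in Z(G)$, put
$$\phi A:=c\,q^\varpi\,\Ad(z^\varpi)(\tau A)\in G(R).$$
The element $\Ad(g)\Ad(z^\varpi)\tau$ is an automorphism of $\g_A$ if and only if $g$ is an
equivalence from $\phi A$ to $A$ for some $c$. This automorphism is trivial if and only if
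$\phi=(1,0,1)$ and $g$ is central. So the centralizer is trivial exactly when $\Aut(A)=Z(G)$
and $\phi A$ is inequivalent to $A$ for all $\phi\neq(1,0,1)$.

We may take $A=A_{i,a,\lambda}$. The weight $\omega_i$ lies in $Q$ and is fixed by $\tau$, so
$\phi$ does not change the isomorphism classes of the modules $\g_A$ and $V(\omega_i)_A$.
Hence $\phi A$ is minimal and $\CL_{\phi A}\simeq\CL_A$. The operation $\phi$ preserves
equivalence. Applying it to the families in the proof of Lemma~\ref{exponent}, we find that
the exponent of $\phi A$ is $cq^\varpi\tau(\bar t)$. By Proposition~\ref{invariants}(a),
$\phi A$ is equivalent to $A$ if and only if $cq^\varpi\tau(\bar t)\in W\bar t$.

The elements $cq^\varpi$ run once over the kernel of $\sE_G\to\Hom(Q,\sE)$. So a nontrivial
$\phi$ with this property exists if and only if $\Omega\neq W_{\bar t}$. In view
of~\eqref{inner}, the centralizer is trivial if and only if $\Omega=W_{\bar t}$ and this group
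is generated by reflections.

It remains to see that $\Omega=W_{\bar t}$ whenever $\Omega$ is generated by root
reflections. If $s_\alpha$ fixes $\bar t|_Q$, evaluate on a root $\beta$ with
$\pr{\beta}{\alpha^\vee}=1$. This gives $\bar t(\alpha)=1$, so $s_\alpha$ fixes $\bar t$.
For inner automorphisms, repeat the argument with $\tau=1$.
\end{proof}

We can now prove Theorem~\ref{all exponents}(a). If $\Gamma=G$, its centralizer in $\Aut(\g)$
is trivial. If $\Gamma\neq G$, the centralizer is nontrivial by Lemma~\ref{subgroups}: in the
second case of that lemma, $\Gamma$ preserves $\h$ and $\h^\perp$, so it commutes with the
involution. Lemma~\ref{symmetries} gives the assertion.

For part (b), regard $A$ as a minimal $q$-connection for $E_6$, with Galois group
$\Gamma\subset F_4$. The only nontrivial automorphism of $\mathfrak e_6$ commuting with $F_4$
is the outer involution. If $\Gamma\neq F_4$, then $\h$ is not a maximal subalgebra of
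$\mathfrak e_6$, so Lemma~\ref{subgroups} gives a nontrivial inner automorphism commuting
with $\Gamma$. The second statement of Lemma~\ref{symmetries} finishes the proof. \qed


\end{document}
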